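\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{priorResults}{Theorem}
\renewcommand{\thepriorResults}{\Alph{priorResults}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title[Sparse Bounds for Bochner-Riesz Multipliers]
{A Short Proof of the Sparse Bounds\\ for Bochner-Riesz Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lacey, Mena and Reguera on sparse
bounds for the Bochner-Riesz multipliers $B_\delta$ on $\R^n$,
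$0<\delta<\frac{n-1}2$, including its sharpness. The positive part comes from
one inequality, which bounds the sparse norm of a convolution operator in terms
of its $L^p$ norm and the size of its kernel. That inequality is the
Riesz-Thorin theorem, applied to the pieces of a Whitney decomposition. The
negative part comes from testing on pairs of sets between which the kernel is
positive.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $0<\delta<\frac{n-1}2$. The Bochner-Riesz multiplier $B_\delta$
is given by
\[
B_\delta f(x)=\int_{\R^n}(1-|\xi|^2)_+^\delta\,\widehat f(\xi)\,
e^{2\pi i x\cdot\xi}\,d\xi .
\]
Its first sparse bounds are due to Benea, Bernicot and Luque \cite{BBL}. Lacey,
Mena and Reguera \cite{LMR} then showed that each case of the Bochner-Riesz
conjecture yields an open trapezoid of sparse bounds, and that the full
conjecture yields the largest one possible. This note contains a simpler proof of
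their theorem.

We keep their notation. A family $\mathcal S$ of cubes is \emph{sparse} if one
can choose pairwise disjoint sets $E_Q\subset Q$, for $Q\in\mathcal S$, with
$|E_Q|>\frac14|Q|$. In particular, a family of disjoint cubes is sparse. For
$1\leq r,s<\infty$, put
\[
\langle f\rangle_{Q,r}=\Bigl[\frac1{|Q|}\int_Q|f|^r\Bigr]^{1/r},
\qquad
\Lambda^*_{r,s}(f,g)=\sup_{\mathcal S\ \mathrm{sparse}}\
\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{Q,r}\langle g\rangle_{Q,s}.
\]
The sparse norm $\|T:(r,s)\|$ is the least $C$ for which
$|\langle Tf,g\rangle|\leq C\Lambda^*_{r,s}(f,g)$ whenever $f$ and $g$ are
bounded and have compact support. In the plane, the theorem is unconditional.

\begin{theorem}[\cite{LMR}]\label{t:plane}
Let $n=2$ and $0<\delta<\frac12$. Then $\|B_\delta:(r,s)\|$ is finite if
\[
1<\tfrac1r+\tfrac1s<1+2\delta
\quad\text{and}\quad
\max\bigl(\tfrac1r,\tfrac1s\bigr)<\tfrac{3+2\delta}4 .
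\]
It is infinite if $\frac1r+\frac1s>1$ and $(\frac1r,\frac1s)$ lies outside the
closure of this trapezoid.
\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=4]
\draw[->] (0,0) -- (1.15,0) node[below] {$\frac1r$};
\draw[->] (0,0) -- (0,1.15) node[left] {$\frac1s$};
\fill[gray!20] (.175,.825) -- (.475,.825) -- (.825,.475) -- (.825,.175) -- cycle;
\draw (.175,.825) -- (.475,.825) -- (.825,.475) -- (.825,.175) -- cycle;
\draw[very thick] (.25,.75) -- (.75,.25);
\draw[dotted] (.25,.75) -- (1,1) -- (.75,.25);
\fill (1,1) circle (.012) node[right] {$(1,1)$};
\node[above] at (.175,.825) {$v_1$};
\node[above] at (.475,.825) {$v_2$};
\node[right] at (.825,.475) {$v_3$};
\node[right] at (.825,.175) {$v_4$};
\end{tikzpicture}
\caption{The trapezoid of sparse bounds. The thick segment records the $L^p$
estimates that are assumed. We interpolate from it toward $(1,1)$, and
H\"older's inequality supplies the points below and to the left.}
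\end{figure}

Section~\ref{s:full} states the theorem in all dimensions, and compares the
proof with earlier ones. The sparse bounds are proved in
Sections~\ref{s:sparse} and~\ref{s:proof}, and their sharpness in
Section~\ref{s:sharp}. Section~\ref{s:weights} records the weighted
inequalities that follow.

\section{The Full Statement}\label{s:full}

Fix a smooth function $\chi$ with
$\one_{[-1/4,1/4]}\leq\chi\leq\one_{[-1/2,1/2]}$, and let $S_\tau$ be the
multiplier with symbol $\chi((|\xi|-1)/\tau)$. The hypothesis on an exponent
$1<p_0<2$ is that for every $\epsilon>0$,
\begin{equation}\label{e:H}
\|S_\tau\|_{p_0\to p_0}\leq C_\epsilon\,\tau^{-\epsilon},\qquad 0<\tau<1 .
\end{equation}
We assume this for the one function $\chi$ only. The Bochner-Riesz conjecture
is the assertion that \eqref{e:H} holds for $p_*\leq p_0<2$. Here and below,
\[
p_*=\frac{2n}{n+1},\qquad
\frac n{p_\delta}=\frac{n+1}2+\delta,\qquad
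\theta_\delta=\frac{2\delta}{n-1}.
\]
Let $\mathbf R(n,p_0,\delta)$ be the set of points $(\frac1r,\frac1s)$ with
\begin{equation}\label{e:R}
1<\frac1r+\frac1s<1+\theta_\delta,
\qquad
\max\Bigl(\frac1r,\frac1s\Bigr)<\frac{1-\theta_\delta}{p_0}+\theta_\delta .
\end{equation}
This is the open trapezoid whose vertices are
\[
v_1=\bigl(\tfrac{1-\theta_\delta}{p_0'},\
\tfrac{1-\theta_\delta}{p_0}+\theta_\delta\bigr),\qquad
v_2=\bigl(\tfrac{1-\theta_\delta}{p_0'}+\theta_\delta,\
\tfrac{1-\theta_\delta}{p_0}+\theta_\delta\bigr),
\]
and their reflections $v_4,v_3$ in the diagonal.\footnote{In the arXiv text of
\cite[\S2]{LMR} the vertices are printed with $p_0$ and $p_0'$ interchanged. We
use the labeling that agrees with their planar theorem, which the sharpness
assertion would otherwise contradict. The printed vertices lie in the closure
of our trapezoid, so the sparse bounds below cover both readings.}
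It grows as $p_0$ decreases. When $p_0=p_*$, the last bound in \eqref{e:R} equals
$1/p_\delta$.

\begin{theorem}[\cite{LMR}]\label{t:main}
Let $n\geq2$ and $0<\delta<\frac{n-1}2$.
\begin{enumerate}
\item If \eqref{e:H} holds for some $1<p_0<2$, then
$\|B_\delta:(r,s)\|<\infty$ for all
$(\frac1r,\frac1s)\in\mathbf R(n,p_0,\delta)$.
\item If $\frac1r+\frac1s>1$ and $\|B_\delta:(r,s)\|<\infty$, then
$(\frac1r,\frac1s)$ lies in the closure of $\mathbf R(n,p_*,\delta)$. Since
$p_\delta<p_*$, it also lies in the closure of $\mathbf R(n,p_\delta,\delta)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:plane} is the case $n=2$, $p_0=p_*=\frac43$. The hypothesis is
then supplied by C\'ordoba's form of the Carleson-Sj\"olin theorem \cite{CS}.

\begin{priorResults}[\cite{Cor}]
For $n=2$ and $\frac43\leq p\leq4$, one has
$\|S_\tau\|_{p\to p}\lesssim(\log\frac2\tau)^{1/4}$.
\end{priorResults}

For partial results on the conjecture in higher dimensions, see \cite{BG} and
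the references in \cite{BRS3}. The case $n=3$ is announced in the recent
preprint \cite{OAI}. None of these is used below.

Some sparse bounds are known on the boundary of the trapezoid. They need finer
arguments, and our method does not reach them.

\begin{priorResults}
The norm $\|B_\delta:(r,s)\|$ is finite in the following cases.
\begin{enumerate}
\item \cite{CCDO} In the limiting case $\delta=\frac{n-1}2$, for $r=1$ and $s>1$.
\item \cite{BRS3}, extending \cite{KL}. For $n=2$, $0<\delta<\frac12$,
$r=p_\delta$ and $s>\frac4{1+6\delta}$.
\end{enumerate}
\end{priorResults}

We close the section with remarks on the proof and its sources.

\begin{enumerate}
\item From \cite{LMR} we keep the plan of bounding the sparse norm of each thin
annulus and then adding. There, the bound for an annulus passes through
auxiliary forms, built from averages with tails over the scales between $1$ and
$\tau^{-1-\eta}$. Three endpoint estimates are proved for those forms, together
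with a theorem that interpolates them, and a lemma from \cite{CKL} converts them
back to sparse forms. Proposition~\ref{p:key} replaces all of these steps.

\item Applying the Riesz-Thorin theorem one spatial scale at a time is an idea
of Lacey and Spencer \cite{LS}; see also \cite{BC}. They cut the kernel into
smooth pieces, and prove an $L^2$ bound for the pieces that decays with the
scale. The general theorems of \cite{BRS1,BRS2} also start from localized pieces
of the kernel, and build a sparse family by induction on scales. We leave the
kernel whole and cut the two functions, so that every piece inherits the $L^p$
bound of the operator with nothing to prove. No decay in that bound is needed.

\item The closest precedent we know is the treatment of an error term by Kesler
and Lacey \cite[\S3]{KL}. They interpolate between a norm bound and a kernel
bound for a thin annulus, on shells around a cube of side larger than $1/\tau$.
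Our observation is that this step works at all scales, large and small, and is
then the whole argument.

\item Lemma~\ref{l:dec} is a standard subordination by homogeneity. It lets us
work with the single $\chi$ of \eqref{e:H}, where a dyadic decomposition would
call for a family of bump functions. The examples in Section~\ref{s:sharp} are
the classical ones of Herz and Knapp; for their role in sparse bounds see
\cite{BBL,LMR}, and for general necessary conditions see \cite{BRS1,BRS2}. We
trim them so that no oscillatory integral has to be estimated.
\end{enumerate}

Besides the Riesz-Thorin theorem, the proof of Theorem~\ref{t:main} quotes only
the two classical formulas \eqref{e:sigma} and \eqref{e:bessel}.

\section{A Criterion for Sparse Bounds}\label{s:sparse}

For a kernel $K$, set $K^*(\rho)=\sup_{|x|\geq\rho}|K(x)|$.

\begin{proposition}\label{p:key}
Let $Tf=K*f$, with $K$ a Schwartz function. Let $1<p<\infty$ and $0<\theta<1$,
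and suppose that
\begin{equation}\label{e:rs}
\frac1r\leq\frac{1-\theta}p+\theta,\qquad
\frac1s\leq\frac{1-\theta}{p'}+\theta .
\end{equation}
Then
\[
\|T:(r,s)\|\leq 36^n\,\|T\|_{p\to p}^{1-\theta}
\sum_{j\in\Z}\bigl[2^{jn}K^*(2^j)\bigr]^\theta .
\]
\end{proposition}

\begin{proof}
The form $\Lambda^*_{r,s}$ increases with $r$ and $s$, so we may assume equality
in \eqref{e:rs}. Then $\frac1r+\frac1s=1+\theta$.

For a half-open dyadic cube $Q$, let $P_Q$ be the concentric triple of its
parent, and let $T_Qf=\one_Q\,T(f\one_{P_Q\setminus3Q})$. The triples of the
dyadic cubes containing a point $x$ form a chain, with intersection $\{x\}$ and
union $\R^n$. Thus the sets $Q\times(P_Q\setminus3Q)$ partition the complement
of the diagonal in $\R^n\times\R^n$, and
\[
\langle Tf,g\rangle=\sum_Q\langle T_Qf,g\rangle .
\]

Let $Q$ have side length $2^j$. Plainly $\|T_Q\|_{p\to p}\leq\|T\|_{p\to p}$.
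Also $\|T_Q\|_{1\to\infty}\leq K^*(2^j)$, because $|x-y|\geq2^j$ when $x\in Q$
and $y\notin3Q$. By the Riesz-Thorin theorem, $T_Q$ maps $L^r$ to $L^{s'}$ with
norm at most $\|T\|_{p\to p}^{1-\theta}K^*(2^j)^\theta$. Since $T_Q$ involves only
the values of $f$ and $g$ on $P_Q$, and $|P_Q|=6^n2^{jn}$, this gives
\[
|\langle T_Qf,g\rangle|\leq
\|T\|_{p\to p}^{1-\theta}\bigl[6^n2^{jn}K^*(2^j)\bigr]^\theta\,
|P_Q|\,\langle f\rangle_{P_Q,r}\langle g\rangle_{P_Q,s}.
\]
Sort the cubes $Q$ of side $2^j$ into $6^n$ classes, according to their position
modulo $6\cdot2^j\Z^n$. Within a class the cubes $P_Q$ are disjoint, hence
sparse. So the sum of $|P_Q|\langle f\rangle_{P_Q,r}\langle g\rangle_{P_Q,s}$
over this scale is at most $6^n\Lambda^*_{r,s}(f,g)$. Now sum in $j$.
\end{proof}

\section{Proof of the Sparse Bounds}\label{s:proof}

We first write $B_\delta$ as an average of thin annuli.

\begin{lemma}\label{l:dec}
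There are real radial functions $\psi,h\in C_c^\infty(\R^n)$ such that
\[
(1-|\xi|^2)_+^\delta=\psi(\xi)+\int_0^{1/2}m_t(\xi)\,t^{\delta-1}\,dt,
\qquad
m_t(\xi)=h(\xi)\,\chi\Bigl(1-\frac{1-|\xi|}t\Bigr).
\]
\end{lemma}

\begin{proof}
The function $\chi(1-u/t)$ vanishes unless $\frac t2\leq u\leq\frac{3t}2$. For
$u\leq\frac14$, scaling in $t$ therefore gives
\[
\int_0^{1/2}\chi(1-u/t)\,t^{\delta-1}\,dt=c\,u_+^\delta,
\qquad c=\int_0^\infty\chi(1-1/t)\,t^{\delta-1}\,dt>0 .
\]
Take a real radial $\varphi\in C_c^\infty$ that vanishes for $|\xi|\leq\frac34$
and equals $1$ near the unit sphere. Put $u=1-|\xi|$, and choose
$h=c^{-1}(1+|\xi|)^\delta\varphi$ and $\psi=(1-\varphi)(1-|\xi|^2)_+^\delta$.
\end{proof}

Let $T_t$ be the multiplier with symbol $m_t$, and let $K_t$ be its kernel.
Proposition~\ref{p:key} asks for two estimates.

\begin{lemma}\label{l:two}
Assume \eqref{e:H}. For $0<t<\frac12$, $p_0\leq p\leq p_0'$ and $\epsilon>0$,
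\begin{align}
\|T_t\|_{p\to p}&\lesssim_\epsilon t^{-\epsilon},\label{e:Lp}\\
|K_t(x)|&\lesssim t\,|x|^{-\frac{n-1}2}(1+t|x|)^{-2n}.\label{e:K}
\end{align}
\end{lemma}

\begin{proof}
The second factor of $m_t$ is the symbol of $S_{t/(1-t)}$, evaluated at
$\xi/(1-t)$. Dilating a symbol does not change its multiplier norm, and $h$ has
an integrable kernel. So \eqref{e:H} gives \eqref{e:Lp} for $p=p_0$. The other
values of $p$ follow by duality and interpolation.

For \eqref{e:K}, we use the decay estimate for surface measure $\sigma$ on the
unit sphere \cite[Chap.~VIII, \S3]{Stein},
\begin{equation}\label{e:sigma}
|\widehat\sigma(x)|\lesssim|x|^{-\frac{n-1}2}.
\end{equation}
The symbol $m_t$ is supported where $|\xi|$ lies in an interval
$I_t\subset[\frac14,1]$ of length $t$, and
$|\partial^\beta m_t|\lesssim_\beta t^{-|\beta|}$. Hence $(1-t^2\Delta)^nm_t$ is a
radial function $b_t(|\xi|)$, with $b_t$ supported in $I_t$ and bounded
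uniformly in $t$. In polar coordinates,
\[
(1+4\pi^2t^2|x|^2)^n\,|K_t(x)|
=\Bigl|\int_{I_t}b_t(\rho)\,\widehat\sigma(\rho x)\,\rho^{n-1}\,d\rho\Bigr|
\lesssim t\,|x|^{-\frac{n-1}2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Fix $(\frac1r,\frac1s)\in\mathbf R(n,p_0,\delta)$. Choose
$0<\theta<\theta_\delta$ so close to $\theta_\delta$ that \eqref{e:R} still holds
with $\theta$ in place of $\theta_\delta$. The numbers
$a=\frac{1/r-\theta}{1-\theta}$ and $b=\frac{1/s-\theta}{1-\theta}$ then satisfy
$a+b<1$ and $a,b<\frac1{p_0}$. Define $p$ by $\frac1p=\max(a,\frac1{p_0'})$. Then
$p_0\leq p\leq p_0'$, $a\leq\frac1p$ and $b\leq\frac1{p'}$. The last two
inequalities are \eqref{e:rs}.

The right side of \eqref{e:K} decreases in $|x|$. Writing $u=2^jt$, we get
\[
2^{jn}K_t^*(2^j)\lesssim t^{-\frac{n-1}2}\,u^{\frac{n+1}2}(1+u)^{-2n}
\leq t^{-\frac{n-1}2}\min(u,u^{-1}).
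\]
The sum over $j$ of $\min(u,u^{-1})^\theta$ is bounded uniformly in $t$. So
Proposition~\ref{p:key} and \eqref{e:Lp} yield
\[
\|T_t:(r,s)\|\lesssim_\epsilon t^{-\epsilon-\theta\frac{n-1}2}.
\]
The Proposition also shows that the multiplier with symbol $\psi$ has finite
$(r,s)$ sparse norm, since its kernel is a Schwartz function. By
Lemma~\ref{l:dec}, and the theorems of Plancherel and Fubini,
\[
\|B_\delta:(r,s)\|\lesssim_\epsilon
1+\int_0^{1/2}t^{\delta-\theta\frac{n-1}2-\epsilon}\,\frac{dt}t .
\]
This is finite for small $\epsilon$, because $\theta\frac{n-1}2<\delta$.
\end{proof}

\section{Sharpness of the Trapezoid}\label{s:sharp}

Put $\alpha=\frac{n+1}2+\delta$. By \cite[Chap.~IV, Thm.~4.15 and Lemma~3.11]{SW},
the kernel $K$ of $B_\delta$ is a positive multiple of
$|x|^{-n/2-\delta}J_{n/2+\delta}(2\pi|x|)$, and for some $c>0$,
\begin{equation}\label{e:bessel}
K(x)=c\,|x|^{-\alpha}\Bigl[\cos2\pi\bigl(|x|-\tfrac\alpha4\bigr)+O(|x|^{-1})\Bigr],
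\qquad|x|\to\infty .
\end{equation}
Thus $K(x)\gtrsim|x|^{-\alpha}$ when $|x|$ is large and within $\frac16$ of
$\frac\alpha4+\Z$.

Assume from now on that $\|B_\delta:(r,s)\|<\infty$, and that
$\lambda=\frac1r+\frac1s>1$. Let $R$ be a large integer.

\begin{lemma}\label{l:test}
Let $F,G\subset\{|x|\leq4R\}$ have positive measure. Suppose that for all
$y\in F$ and $x\in G$, the number $|x-y|$ is at least $R$, and is within
$\frac16$ of $\frac\alpha4+\Z$. Then
\[
|F|^{1-1/r}\,|G|^{1-1/s}\lesssim R^{\alpha+n(1-\lambda)} .
\]
\end{lemma}

\begin{proof}
By \eqref{e:bessel},
$\langle B_\delta\one_F,\one_G\rangle\gtrsim R^{-\alpha}|F||G|$. On the other
hand, a cube $Q$ contributes to a sparse form of $\one_F,\one_G$ only if it
meets both sets. Its diameter is then at least $R$, and so is at least
$\frac16(R+|z|)$ for every $z\in Q$. Therefore
\begin{align*}
|Q|\langle\one_F\rangle_{Q,r}\langle\one_G\rangle_{Q,s}
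&\leq4|E_Q|\,|Q|^{-\lambda}|F|^{1/r}|G|^{1/s}\\
&\lesssim|F|^{1/r}|G|^{1/s}\int_{E_Q}(R+|z|)^{-n\lambda}\,dz .
\end{align*}
The sets $E_Q$ are disjoint and $\lambda>1$, so
$\Lambda^*_{r,s}(\one_F,\one_G)\lesssim R^{n(1-\lambda)}|F|^{1/r}|G|^{1/s}$.
Compare this with the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
We must show that $\frac nr,\frac ns\leq\alpha$ and
$\lambda\leq1+\theta_\delta$. Let
\[
I=\{0,1,\dots,R-1\}+[0,\tfrac1{20}],\qquad J=\tfrac\alpha4+2R+I .
\]

First take $F=\{y:|y|\leq\frac1{20}\}$ and $G=\{x:|x|\in J\}$. Each $|x-y|$ is
within $\frac1{10}$ of $\frac\alpha4+\Z$, so Lemma~\ref{l:test} applies, with
$|F|\simeq1$ and $|G|\simeq R^n$. Letting $R\to\infty$ gives
$n(1-\frac1s)\leq\alpha+n(1-\lambda)$, that is, $\frac nr\leq\alpha$. Exchanging
$F$ and $G$ gives $\frac ns\leq\alpha$.

Next let $D$ be the ball in $\R^{n-1}$ of radius $\frac1{10}\sqrt R$ about the
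origin, and take $F=(-I)\times D$ and $G=J\times D$. For $y=(y_1,y')\in F$ and
$x=(x_1,x')\in G$, the number $x_1-y_1$ is at least $2R$ and lies in
$\frac\alpha4+\Z+[0,\frac1{10}]$. Moreover,
\[
0\leq|x-y|-(x_1-y_1)\leq\frac{|x'-y'|^2}{2(x_1-y_1)}\leq\frac1{100}.
\]
So the Lemma applies again, now with $|F|=|G|\simeq R^{\frac{n+1}2}$. It gives
$\frac{n+1}2(2-\lambda)\leq\alpha+n(1-\lambda)$, which rearranges to
$\lambda\leq1+\frac{2\delta}{n-1}$.
\end{proof}

\section{Weighted Inequalities}\label{s:weights}

As in \cite{BBL,LMR}, weighted estimates follow from a general fact about sparse
forms. Write $A_q$ and $RH_q$ for the Muckenhoupt and reverse H\"older classes.
By \cite[Prop.~6.4]{BFP}, an operator with finite $(r,s)$ sparse norm is bounded
on $L^p(w)$ whenever $r<p<s'$ and $w\in A_{p/r}\cap RH_{(s'/p)'}$.
Theorem~\ref{t:main} thus has the following consequence, already drawn in
\cite{LMR}.

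\begin{corollary}
Assume \eqref{e:H}, and let $(\frac1r,\frac1s)\in\mathbf R(n,p_0,\delta)$. Then
$B_\delta$ is bounded on $L^p(w)$ for all $r<p<s'$ and
$w\in A_{p/r}\cap RH_{(s'/p)'}$.
\end{corollary}

\end{document}
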